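# Short Proofs of the Hitting Sets for Constant-Width and Any-Order ROABPs, in Every Characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurjar, Korwar and Saxena gave two hitting sets for read-once oblivious arithmetic branching programs (ROABPs) with $n$ variables, individual degree $d$ and width $w$. We derive both from one observation about leading terms, using only Gaussian elimination, the Vandermonde determinant and interpolation.

Their main theorem gives size $O(ndw^{\log n})$ for a known variable order, in zero or large characteristic. Our proof gives the same size in every characteristic, which answers one of their questions.

Their second theorem gives size $(ndw)^{O(\log\log w)}$ for polynomials of width $w$ in every order. We show that such a polynomial, if nonzero, is nonzero at a point whose coordinates change value at most $2\log w$ times. This replaces rank concentration, basis isolation and hashing.

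## 1 Introduction

Polynomial identity testing is the task of deciding whether a succinctly described polynomial is zero. In the blackbox version we may only evaluate the polynomial. A deterministic test then amounts to a *hitting set*: a set of points that contains a non-root of every nonzero polynomial in the class.

An ROABP of width $w$ is a product of $w\times w$ matrices, each depending on its own variable, multiplied on both sides by constant vectors. Nisan [Nis91] characterized the width by matrix ranks, and Raz and Shpilka [RS05] gave a polynomial-time whitebox test. Hitting sets of size $(ndw)^{O(\log n)}$ are due to Forbes and Shpilka [FS13] for a known variable order, and to Agrawal et al. [AGKS15] for an unknown one. Gurjar, Korwar and Saxena [GKS17] obtained polynomial size for constant width and known order, in zero or large characteristic. They also improved the bound of Forbes, Saptharishi and Shpilka [FSS14] for polynomials that have small width in every order.

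Guo and Gurjar [GG20] later sharpened the unknown-order and any-order bounds; we do not reprove those refinements. A recent account [KST26, Theorem 5.10] still quotes the known-order bound with a restriction on the characteristic. The preprint [SS26] claims time $n(wd)^{O(w^2)}$ in characteristic zero or above $2w$, by a much longer argument that we have not verified. Polynomial-size hitting sets are now known for polynomials with few independent partial derivatives [BLM+26] and, with matrices as points, for noncommutative branching programs [Ope26, BLM+26]. These results do not cover ROABPs at scalar points. For example, $x_1\cdots x_n$ has width one and $2^n$ independent derivatives.

Our first result is the main theorem of [GKS17] (Theorem 3.6 there), without the assumption on the characteristic. As in that paper, $n$ is rounded up to a power of two.

**Theorem (Theorem 3.4).** *In every characteristic, one can construct a hitting set of size at most $ndw^{\log n}+1$ for $n$-variate polynomials of individual degree at most $d$ that have a width-$w$ ROABP in the order $(x_1,\dots,x_n)$.*

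A small finite field must, as usual, be replaced by an extension. For the fields allowed in [GKS17], size $O(ndw^{\log n})$ is achieved without any extension (Remark 3.6).

We keep the divide-and-conquer plan of [FS13, GKS17], which is analogous to the generator of [INW94]. We change the step that merges two variables into one. In [GKS17] this step is the substitution $(t^w,\,t^w+t^{w-1})$. Its analysis uses the partial derivative matrix, tracks $w$ coefficients of the result, and proves that a matrix of binomial coefficients is nonsingular. We substitute
$$\left(\frac1{P(t)},\ \frac t{P(t)}\right),\qquad P(t)=(t-1)(t-\omega)\cdots(t-\omega^{w-1}),$$
where $\omega$ has large multiplicative order. It then suffices to clear the denominator and evaluate at a root of $P$. The binomial matrix disappears, and with it the condition on the characteristic. We also cut the program only in the middle, so the hybrid argument over $n/2$ pairs of variables is not needed.

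Our second result is the any-order theorem of [GKS17, Section 4].

**Theorem (Theorem 4.3).** *In every characteristic, one can construct a hitting set of size $(ndw)^{O(\log\log w)}$ for $n$-variate polynomials of individual degree at most $d$ that have width-$w$ ROABPs in every order.*

The earlier proof uses rank concentration [ASS13] and imports four results: basis isolation [AGKS15], the passage from isolation to concentration [GKST15], a variable reduction by hashing [FSS14], and a hitting set for general ROABPs. Our proof uses none of these. We identify neighbouring variables for as long as the polynomial stays nonzero, and show that at most $2\log w+1$ variables remain. Divide and conquer then needs only $O(\log\log w)$ rounds.

Some of our ingredients are known, although we prove everything we use. Lemma 3.1 is a form of the fact that the leading diagonal of a low-rank matrix is sparse. This idea appears in [Rot91, FS12, GKS17]. Its multivariate version is due to Forbes, Shpilka, Tzameret and Wigderson [FSTW16, Section 6], as is the width lower bound for multiples that underlies the count in Lemma 4.1. Lemma 3.2(a) is due to Forbes and Shpilka [FS12], and alternating interpolation with merging, as in Lemma 4.2, follows [FS13]. To our knowledge, the substitution above and the use of piecewise constant points are new.

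## 2 Preliminaries

### 2.1 Definitions and notation

We write $[n]=\{1,\dots,n\}$, and logarithms are to base two. The *individual degree* of a polynomial is its largest degree in a single variable. We assume $d\ge1$ and $w\ge2$. (A width-one polynomial is a product of univariates, so any $nd+1$ points $(\tau,\dots,\tau)$ hit it.)

A field $\mathbb F$ with more than $M$ elements has an element of multiplicative order at least $M$, possibly infinite. Indeed, the multiplicative group of a finite field is cyclic, and in any field fewer than $M^2$ elements have order below $M$. Such an element can therefore be found by a search of length $\mathrm{poly}(M)$. In characteristic zero we take $2$.

Each construction below uses a number of field operations polynomial in the stated size bound. Over $\mathbb Q$, with small integers as parameter values, the bit complexity is also polynomial in that bound.

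### 2.2 Arithmetic branching programs

Fix $d$ and $w$. Let $\mathcal R_n$ be the class of polynomials
$$f=A^{\mathsf T}D_1(x_1)D_2(x_2)\cdots D_n(x_n)B,$$
where $A,B\in\mathbb F^w$ and each $D_i$ is a $w\times w$ matrix of polynomials of degree at most $d$ in $x_i$. These are exactly the polynomials of individual degree at most $d$ with a width-$w$ ROABP in the order $(x_1,\dots,x_n)$, since higher powers can be deleted from the matrices without changing such a polynomial. Setting variables to constants keeps a polynomial in $\mathcal R_n$. We say that $f$ has *width $w$ in any order* if it has such an expression for every ordering of its variables.

Cutting the product after $D_\ell$ gives
$$f=\sum_{r=1}^{w}g_r(x_1,\dots,x_\ell)\,h_r(x_{\ell+1},\dots,x_n).\tag{1}$$
Every linear combination of the $g_r$ lies in $\mathcal R_\ell$, and every linear combination of the $h_r$ lies in $\mathcal R_{n-\ell}$, because forming one just chooses an end vector.

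A nonzero sum of this shape can be *reduced* with respect to any basis of the span of the $h_r$: expand in that basis, collect terms, and drop those that vanish. At most $w$ terms remain. The new $h_r$ are distinct basis elements, and the new $g_r$ are nonzero linear combinations of the old ones.

## 3 Hitting set for known-order ROABP

### 3.1 Bivariate ROABP

In the first lemma, $u$, $v$ and $z$ are $m$-tuples of variables, $zu=(z_1u_1,\dots,z_mu_m)$, and monomials are ordered lexicographically. This section needs only $m=1$, where the order is by degree.

**Lemma 3.1 (Sparse leading coefficient).** *Let $f=\sum_{r=1}^w g_r(u)h_r(v)$ be nonzero. View $f(u,zu)$ as a polynomial in $u$ with coefficients in $\mathbb F[z]$. Its leading coefficient $c(z)$ is nonzero and has at most $w$ monomials.*

*Proof.* By Gaussian elimination, reduce the sum so that the $h_r$ have distinct leading monomials $v^{b_r}$. The leading coefficient of $g_r(u)h_r(zu)$ is then a nonzero constant times $z^{b_r}$. Distinct monomials cannot cancel, so $c(z)$ is the sum of these terms over those $r$ whose leading monomial in $u$ is largest. ∎

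For nonzero $\omega\in\mathbb F$, put $P(t)=\prod_{j=0}^{w-1}(t-\omega^j)$.

**Lemma 3.2 (Merging two variables).** *Let $f(u,v)=\sum_{r=1}^w g_r(u)h_r(v)$ be a nonzero bivariate polynomial, and let the order of $\omega$ exceed $\deg_v f$. Then*

*(a) $f(t,\omega^jt)\ne0$ for some $0\le j<w$;*

*(b) $f(1/P,\,t/P)\neq0$ in $\mathbb F(t)$.*

*Proof.* By Lemma 3.1,
$$f(u,zu)=c(z)u^e+\sum_{i<e}c_i(z)u^i,$$
where $c(z)=\sum_r\gamma_rz^{b_r}$ is nonzero and has at most $w$ terms. The elements $\omega^{b_r}$ are distinct, since $b_r\le\deg_vf$. By the Vandermonde determinant, $c(\omega^j)=\sum_r\gamma_r(\omega^{b_r})^j\ne0$ for some $0\le j<w$. This proves (a).

For (b), put $u=1/P$ and $z=t$ to get
$$P^e\,f(1/P,\,t/P)=c(t)+\sum_{i<e}c_i(t)P^{e-i}.$$
At $t=\omega^j$ the right side equals $c(\omega^j)\ne0$. ∎

Geometrically, the single curve in (b) goes to infinity in the directions of all $w$ lines in (a).

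### 3.2 $n$-variate ROABP

Let $n$ be a power of two. Put $N_m=mdw^{\log m}$ and $N=N_n$, and fix $\omega$ of order at least $N$. For $m=1,2,4,\dots,n$, define an $m$-tuple of rational functions by
$$G_1(t)=t,\qquad G_{2m}(t)=\bigl(G_m(1/P),\ G_m(t/P)\bigr).$$
The substitutions are well defined because $1/P$ and $t/P$ are nonconstant.

Each round multiplies degrees by at most $w$, so each coordinate of $G_m$ is a ratio of polynomials of degree at most $w^{\log m}$. Let $Q_m$ be the product of the $d$-th powers of the $m$ denominators. Then $\deg Q_m\le N_m$, and for every $g\in\mathcal R_m$,
$$\hat g(t):=Q_m(t)\,g(G_m(t))$$
is a polynomial of degree at most $N_m$.

**Lemma 3.3.** *For $m=1,2,4,\dots,n$, every nonzero $f\in\mathcal R_m$ satisfies $f(G_m(t))\ne0$.*

*Proof.* The case $m=1$ is clear. Assume the claim for $m<n$, and let $f\in\mathcal R_{2m}$ be nonzero. Cut $f$ in the middle as in (1), and reduce the sum, so that the $g_r$ are nonzero and the $h_r$ are linearly independent.

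By induction, the linear map $g\mapsto\hat g$ is injective on the span of the $g_r$ and on the span of the $h_r$. So the $\hat g_r$ are nonzero and the $\hat h_r$ are linearly independent. Hence
$$\tilde f(u,v):=Q_m(u)Q_m(v)\,f(G_m(u),G_m(v))=\sum_r\hat g_r(u)\hat h_r(v)\tag{2}$$
is nonzero. Its individual degree is at most $N_m<N$. Lemma 3.2(b) gives $\tilde f(1/P,t/P)\ne0$, and so $f(G_{2m}(t))\ne0$. ∎

**Theorem 3.4.** *Let $n$ be a power of two and $N=ndw^{\log n}$. Over any field with more than $2N$ elements, one can construct a hitting set for $\mathcal R_n$ of size at most $N+1$. For a smaller field, the same holds with points in an extension.*

*Proof.* Choose $N+1$ values $\tau$ that are not roots of $Q_n$, and output the points $G_n(\tau)$. For nonzero $f\in\mathcal R_n$, the polynomial $\hat f$ is nonzero by Lemma 3.3 and has degree at most $N$. It is therefore nonzero at some chosen $\tau$, and then $f(G_n(\tau))\ne0$. An ROABP over a smaller field is also an ROABP over each extension, which gives the last statement. ∎

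For other values of $n$, add unused variables. Since $w^{\log n}=n^{\log w}$, the size is $dn^{O(\log w)}$.

**Corollary 3.5.** *Constant-width ROABPs in a known order have explicit hitting sets of size $\mathrm{poly}(n,d)$ in every characteristic.*

**Remark 3.6.** Already $|\mathbb F|>N$ suffices for a hitting set of size at most $N+w$ inside $\mathbb F^n$. This includes every field of characteristic zero or greater than $N$.

For $n=1$ there are no denominators to avoid. For $n=2m$, apply Lemma 3.2(a) to (2) in the last round. Some $\tilde f(t,\omega^jt)$ is nonzero, and its degree is at most $2N_m=N/w$. For each $0\le j<w$, choose $N/w+1$ values $\tau$ outside the at most $N/w$ roots of $Q_m(t)Q_m(\omega^jt)$. This is possible because $2N/w+1\le N+1$. The points $(G_m(\tau),G_m(\omega^j\tau))$ form the hitting set.

## 4 Any-order ROABP

Here $n$ is arbitrary. Call $a\in\mathbb F^n$ a *$k$-step point* if $[n]$ can be partitioned into at most $k$ intervals on each of which $a$ is constant. We first show that few steps suffice. We then construct a set that is as good as all points with few steps.

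### 4.1 A non-root with few steps

**Lemma 4.1.** *Let $|\mathbb F|>nd$. If $f\in\mathcal R_n$ is nonzero and has width $w$ in any order, then $f$ is nonzero at a $k$-step point with $k\le2\log w+1$.*

*Proof.* Given a partition of $[n]$ into consecutive intervals $I_1,\dots,I_k$, let $g(y_1,\dots,y_k)$ be obtained from $f$ by setting $x_i=y_j$ for $i\in I_j$. Choose a partition with $g\ne0$ and $k$ minimal; the partition into singletons shows that one exists. Since $\deg g\le nd<|\mathbb F|$, the polynomial $g$ has a non-root, so $f$ is nonzero at a $k$-step point. It remains to bound $k$.

Let $m=\lfloor k/2\rfloor$, $u=(y_1,y_3,\dots,y_{2m-1})$ and $v=(y_2,y_4,\dots,y_{2m})$. If $k$ is odd, work over the field $\mathbb F(y_k)$. Take an ROABP for $f$ that reads the odd-numbered intervals first, and cut it after them. This gives $g=\sum_{r=1}^wg_r(u)h_r(v)$. By Lemma 3.1, the leading coefficient $c(z)$ of $g(u,zu)$ has at most $w$ monomials.

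Setting $z_i=1$ merges $I_{2i-1}$ with $I_{2i}$, which makes $g$ zero by minimality. So $c$ vanishes under each of the $m$ substitutions $z_i=1$.

A nonzero polynomial with this property has at least $2^m$ monomials, by induction on $m$. Indeed, write $c=\sum_jc_j(z_1,\dots,z_{m-1})z_m^j$. Since $\sum_jc_j=0$, at least two of the $c_j$ are nonzero, and each vanishes under $z_i=1$ for every $i<m$.

Thus $2^m\le w$, and $k\le2m+1\le2\log w+1$. ∎

### 4.2 Doubling the number of steps

Call $H\subseteq\mathbb F^n$ *$k$-good* if it contains a non-root of every $f\in\mathcal R_n$ that is nonzero at some $k$-step point. Any $nd+1$ points of the form $(\tau,\dots,\tau)$ make a $1$-good set. For $n$-tuples $a$ and $b$, write
$$a\,|_\ell\, b=(a_1,\dots,a_\ell,b_{\ell+1},\dots,b_n).$$

**Lemma 4.2.** *Given a $k$-good set $H$ with $|\mathbb F|>nd|H|$, one can construct a $2k$-good set of size at most $n^2dw|H|$.*

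*Proof.* Let $M=nd|H|$. Interpolate a curve $C(t)\in\mathbb F[t]^n$ of degree less than $|H|$ through the points of $H$. Choose $\omega$ of order at least $M$ and a set $T\subseteq\mathbb F$ of size $M$. Put
$$H'=\bigl\{\,C(\tau)\,|_\ell\,C(\omega^j\tau)\ :\ \ell\in[n],\ 0\le j<w,\ \tau\in T\,\bigr\}.$$

Suppose that $f\in\mathcal R_n$ is nonzero at a $2k$-step point. Write that point as $a\,|_\ell\,b$, where $a$ and $b$ are $k$-step points. The polynomial $f(x\,|_\ell\,b)$ lies in $\mathcal R_n$ and is nonzero at $x=a$, so it is nonzero at some $a'\in H$. Likewise $f(a'\,|_\ell\,x)$ is nonzero at $x=b$, so it is nonzero at some $b'\in H$.

The curve passes through $a'$ and $b'$, so $f(C(u)\,|_\ell\,C(v))$ is a nonzero bivariate polynomial. Its total degree is less than $M$, and by (1) it is a sum of $w$ products of a polynomial in $u$ and a polynomial in $v$. By Lemma 3.2(a), it stays nonzero under $(u,v)=(t,\omega^jt)$ for some $0\le j<w$. The resulting univariate has a non-root in $T$. ∎

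**Theorem 4.3.** *Let $L=\lceil\log(2\log w+1)\rceil$. For $n$-variate polynomials of individual degree at most $d$ and width $w$ in any order, one can construct a hitting set of size at most*
$$S=(nd+1)(n^2dw)^L=(ndw)^{O(\log\log w)}.$$
*The points lie in $\mathbb F^n$ if $|\mathbb F|>S$, and over an extension field otherwise.*

*Proof.* Extend the field if necessary. Start with a $1$-good set of size $nd+1$ and apply Lemma 4.2 $L$ times. The result is $2^L$-good and has size at most $S$. Since $2^L\ge2\log w+1$, it is a hitting set by Lemma 4.1. ∎

The construction in [GKS17] likewise uses $(ndw)^{O(\log\log w)}$ distinct field elements.

## 5 Discussion

Gurjar, Korwar and Saxena asked for three improvements of their main theorem: unknown order, arbitrary characteristic, and polynomial size. Theorem 3.4 gives the second. Our argument does not give the other two, because it cuts the program at known places and pays a factor of $w$ in each of $\log n$ rounds.

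For any-order ROABPs, Lemma 4.1 leaves two things to be found: the positions of $O(\log w)$ steps, and the values on them. It would be interesting to handle both at polynomial cost.
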